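\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Steady Maxwell flows with change of type]{Steady flows of a Maxwell fluid with change of type in corrugated channels and pipes}
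\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence and local uniqueness of classical steady flows of the upper convected Maxwell fluid which are subcritical near a no-slip wall and supercritical in the interior, so that the governing equations change type. The flows are close to Poiseuille flow in a slightly corrugated periodic channel or three dimensional pipe of arbitrary cross section. The Reynolds and Weissenberg numbers are arbitrary, and the period only has to avoid finitely many arithmetic progressions. This justifies the linearized wavy wall approximation of Yoo and Joseph. We also construct shock-free supercritical pockets which persist under all small periodic perturbations of the walls. The proof uses an enlarged system with two pressures, which satisfies the complementing condition at every wall shear rate, and a streamwise multiplier, for which stress relaxation has a favorable sign across the change of type.
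\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the steady equations of an incompressible upper convected Maxwell fluid in dimension $d=2$ or $3$:
\begin{equation}\label{ucm}
\begin{cases}
u\cdot\na u+\na p=\dv T+Ge_1+f,\qquad \dv u=0,\\
u\cdot\na T-(\na u)T-T(\na u)^t+\la^{-1}(T-I)=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $(\na u)_{ij}=\p_ju_i$, the symmetric matrix $T-I$ is the extra stress, and $\la>0$ is the relaxation time. The pressure is $p-Gx_1$ with a constant $G$, and $f$ is a body force. The density and the shear modulus are normalized to one, so shear waves have unit speed in the fluid at rest.

Apart from the streamlines and the complex characteristics due to incompressibility, the characteristics of \eqref{ucm} are given by $\xi\cdot A\xi=0$, where $A=T-u\otimes u$. For positive definite $T$, define the local viscoelastic Mach number $\cM$ by
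\[
\cM^2=u\cdot T^{-1}u .
\]
The operator $A:\na^2=A_{jl}\p_{jl}$ is elliptic where $\cM<1$ (subcritical flow) and hyperbolic where $\cM>1$ (supercritical flow). Since $\cM=0$ on a fixed no-slip wall, a flow along such a wall cannot be supercritical anywhere without changing type.

Ultman and Denn \cite{UD} related the transition to supercritical flow to anomalous heat transfer in polymer solutions. Joseph, Renardy and Saut \cite{JRS} classified the steady equations and exhibited the change of type in explicit flows, such as shear flows and sink flows. Yoo and Joseph \cite{YJ} then studied pressure driven flow through a channel with slightly wavy walls, where a hyperbolic core lies between two elliptic layers. Ahrens, Yoo and Joseph \cite{AYJ} treated the wavy circular pipe. Both works concern the problem linearized in the wall amplitude; see also the monograph \cite{J}. Wavy wall flows later served as test cases for numerical methods in the presence of a change of type \cite{DVDC}. A related linear theory for fluids with a solvent viscosity is developed in \cite{PZ}.

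The nonlinear existence theory began with Renardy's construction of slow flows \cite{R85}. He went on to treat small perturbations of a uniform stream, in the subcritical case in \cite{R88} and in the supercritical case in \cite{R90}. Weakly elastic fluids, and flows in channel-like and pipe-like domains under smallness assumptions, were studied in \cite{GS,FF,PSV}. None of these solutions changes type. As far as we know, there has been no existence theorem for a boundary value problem for \eqref{ucm} with a change of type, beyond special symmetric solutions. We prove such a theorem for the nonlinear wavy wall problem, with no symmetry assumption.

Let $\Sigma\subset\R^{d-1}$ be a bounded connected open set with smooth boundary. Write $x=(x_1,x')$ and
\[
\Om=(\R/L\mathbb Z)\times\Sigma,\qquad \Ga=\p\Om,
\]
and let $\nu$ be the outer unit normal. Let $U(x')$ solve $-\la\Delta U=G$ in $\Sigma$ with $U=0$ on $\p\Sigma$. We fix $\la$ and $\Sigma$ and use $M=\max U$, which is proportional to $G\ge0$, as the parameter. The background solution of \eqref{ucm} with $f=0$ is the Poiseuille flow
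\begin{equation}\label{bg}
\bar u=Ue_1,\qquad \bar p=0,\qquad \bar T=I+\la(N+N^t)+2\la^2NN^t,\qquad N=\na\bar u=e_1\otimes\na U .
\end{equation}
For this flow,
\begin{equation}\label{symbol}
\xi\cdot\bar A\xi=|\xi'+\la\xi_1\na U|^2+(1+\la^2|\na U|^2-U^2)\xi_1^2,\qquad
\bar\cM^2=\frac{U^2}{1+\la^2|\na U|^2}.
\end{equation}
Thus $\max\bar\cM=M$, and there is a hyperbolic core exactly when $M>1$. If $\Sigma$ has unit size, the Reynolds number is $M/\la$ and the Weissenberg number is $\la M$.

For a small function $h$ on $\Ga$, let $\Om_h$ be the periodic domain bounded by $\{x+h(x)\nu(x):x\in\Ga\}$. We solve \eqref{ucm} in $\Om_h$ with the boundary condition
\begin{equation}\label{noslip}
u=0\quad\text{on }\p\Om_h .
\end{equation}
Set
\[
\cD=U\p_1+\la^{-1},\qquad \cT S=\cD S-NS-SN^t .
\]
The formal first order correction $(V,P,S)$ to \eqref{bg} solves
\begin{equation}\label{lin}
\begin{cases}
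U\p_1V+NV+\na P=\dv S+f,\qquad \dv V=0&\text{in }\Om,\\
\cT S=(\na V)\bar T+\bar T(\na V)^t-V\cdot\na\bar T&\text{in }\Om,\\
V=-h\,\p_\nu\bar u&\text{on }\Ga.
\end{cases}
\end{equation}
Let $K(M)$ be the set of $k>0$ for which \eqref{lin} with $h=0$, $f=0$ has a nonzero smooth solution of the form $e^{ikx_1}$ times a function of $x'$. We call $(M,L)$ \emph{resonant} if $2\pi n/L\in K(M)$ for some integer $n\geq1$. Our first result says that resonance is exceptional.

\begin{theorem}\label{thm1}
For every $M\geq0$ the set $K(M)$ is finite. Hence the resonant periods form finitely many arithmetic progressions, and all sufficiently short periods are nonresonant. Furthermore, for every $L>0$, each bounded interval contains only finitely many $M$ for which $(M,L)$ is resonant.
\end{theorem}

To compare flows in different domains, put
\[
\Phi=\mathrm{id}+\phi:\Om\to\Om_h,\qquad \phi(x)=\zeta(\operatorname{dist}(x,\Ga))\,(h\nu)(\pi x).
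\]
Here $\pi$ is the nearest point projection onto $\Ga$ and $\zeta$ is a fixed cut-off function with $\zeta(0)=1$. Its support is so small that $\pi$ is smooth and $U<1/8$ in the corresponding collar. Functions on $\Om_h$ are identified with their compositions with $\Phi$, and $\|\cdot\|_j$ is the norm of $H^j(\Om)$. The main result is the following.

\begin{theorem}\label{thm2}
Let $s\ge5$ be an integer, let $\la,M>0$, and let $(M,L)$ be nonresonant. There are $\eps_0,\delta_0,C>0$ such that the following holds whenever
\[
\eps:=\|h\|_{C^{s+1}(\Ga)}+\|f\|_s\le\eps_0 .
\]
\begin{enumerate}
\item[(i)] Problem \eqref{ucm}, \eqref{noslip} has a solution $(u,p,T)\in H^s\times H^{s-1}\times H^{s-1}$ with
\begin{equation}\label{main}
\|u-\bar u\|_s+\|p\|_{s-1}+\|T-\bar T\|_{s-1}\le C\eps .
\end{equation}
Up to a constant in $p$, it is the only solution in this class with $\|u-\bar u\|_s\le\delta_0$.
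\item[(ii)] $T$ is positive definite and $\|\cM^2-\bar\cM^2\|_{C^2}\le C\eps$. If $M>1$, the flow is subcritical near the wall and supercritical near the maximum points of $U$.
\item[(iii)] Problem \eqref{lin} has a solution in $H^s\times H^{s-1}\times H^{s-1}$, unique up to a constant in $P$. It is a bounded linear function of $(h,f)$, and
\begin{equation}\label{expansion}
\|u-\bar u-\phi\cdot\na\bar u-V\|_{s-1}+\|T-\bar T-\phi\cdot\na\bar T-S\|_{s-2}\le C\eps^2 .
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{thm2} includes the critical value $M=1$. There it produces flows in which the fluid passes from the subcritical region to the supercritical one and back.

\begin{theorem}\label{thm3}
Let $d=2$, $\Sigma=(-1,1)$, $M=1$ and $\la>0$. For every sufficiently large nonresonant $L$ there is $t_0>0$ with the following property. If $0<t<t_0$ and
\[
\|h-t\cos(2\pi x_1/L)\|_{C^{s+1}(\Ga)}+\|f\|_s\le t^2,
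\]
then the flow of Theorem \ref{thm2} has a nonempty supercritical region, while $\cM<1$ on both walls and on an entire cross section $\{x_1=\mathrm{const}\}$.
\end{theorem}

\begin{remark}
In the infinite periodic channel, the supercritical region of Theorem \ref{thm3} consists of bounded pockets, which remain shock-free for an open set of walls. In gas dynamics, by contrast, Morawetz \cite{Mo} showed that a shock-free supersonic pocket on a profile is destroyed by suitable arbitrarily small changes of the profile.
\end{remark}

\begin{remark}
If $1$ is a regular value of $\bar\cM^2$, then by (ii) and the implicit function theorem the set $\{\cM=1\}$ is a $C^2$ hypersurface for small $\eps$. This applies to the channel and the circular pipe for every $M>1$.
\end{remark}

\begin{remark}
We do not determine whether $K(M)$ can be nonempty, and we make no assertion at resonant pairs or about stability in time. The threshold $\eps_0$ depends on $\la,\Sigma,M,L$ and $s$.
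\end{remark}

There are two main difficulties. Following Renardy \cite{R85}, we apply $u\cdot\na+\la^{-1}$ to the momentum equation. This gives a Stokes-like system for $u$ and $q=u\cdot\na p+\la^{-1}p$, with principal part $A:\na^2u-\na q$. It also contains the term $(\na u+\na u^t)\na p$. For slow flows this term is a small perturbation, but here it is of top order at the wall and is not small. We therefore keep both $p$ and $q$ as unknowns, and replace the relation between them by a Poisson equation for $p$ and the boundary condition $\la q=p$. The enlarged system satisfies the complementing condition for every wall shear rate. The half space calculation which shows this is akin to the explicit solution of the Couette stability problem by Gorodtsov and Leonov \cite{GL}.

The second difficulty is that the mixed type operator gains only one derivative in the core, so that a perturbation of $A$ cannot be moved to the right hand side. We use a multiplier in the sense of Friedrichs \cite{Fr}, in the form developed for smooth transonic gas flows by Kuz'min \cite{Ku} and by Weng and Xin \cite{WX}. The streamwise derivatives are estimated with cut-off functions which vary only in the elliptic region, the other derivatives are recovered by ellipticity, and the iteration contracts in a lower norm. In gas dynamics the favorable sign comes from the acceleration of the flow. Here it comes from the relaxation term $\la^{-1}U\p_1$, which is why the flow may also decelerate through the critical speed.

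In \S\ref{s2} we derive the enlarged system and linearize it. The linear mixed type problem is solved in \S\ref{s3}, where Theorem \ref{thm1} is proved. Theorems \ref{thm2} and \ref{thm3} are proved in \S\ref{s4} and \S\ref{s5}. The Appendix treats the transport equations.

\section{The reformulation of the problem}\label{s2}

From now on $s\geq5$ is fixed and $m\in\{s-1,s\}$. Repeated indices are summed. Choose smooth functions $\chi_0,\psi_0:\R\to[0,1]$ with
\[
\chi_0=0\text{ on }(-\infty,\tfrac14],\quad \chi_0=1\text{ on }[\tfrac12,\infty),\qquad
\psi_0=1\text{ on }(-\infty,\tfrac58],\quad \psi_0=0\text{ on }[\tfrac34,\infty),
\]
and put $\chi=\chi_0(U)$, $\psi=\psi_0(U)$. These functions do not depend on $x_1$. We have $U\geq1/4$ on $\operatorname{supp}\chi$, and $\psi=1$ near $\operatorname{supp}(1-\chi)$. By \eqref{symbol}, $\bar A$ is positive definite on $\operatorname{supp}\psi$.

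Let $H^j_*$ be the space with norm
\[
\|g\|_{j,*}=\|g\|_j+\|\chi\p_1g\|_j .
\]
Its elements have one extra streamwise derivative in the core. Since $d\le3$, there are continuous inclusions
\begin{equation}\label{prod}
H^{j+1}\subset H^j_*,\qquad H^l\cdot H^j\subset H^j\quad(l\ge\max\{2,j\}),\qquad H^{j+1}\cdot H^j_*\subset H^j_*\quad(j\ge2),
\end{equation}
and $\na$ maps $H^{j+1}_*$ to $H^j_*$.

\subsection{The enlarged system}

The following lemma is proved in the Appendix.

\begin{lemma}\label{transport}
Let $\mathcal A$ be $\cD$ acting on scalars, $\cD-N$ acting on vectors, or $\cT$ acting on matrices. Let $\beta$ be a vector field vanishing on $\Ga$ and let $\mathcal E(x)$ be a linear map, with $\|\beta\|_s+\|\mathcal E\|_{s-1}$ sufficiently small. For $1\le j\le s-1$ and $g\in H^j$, the equation
\[
\mathcal Ay+\beta\cdot\na y+\mathcal Ey=g
\]
has a unique solution $y\in H^1$, and $\|y\|_j\le C\|g\|_j$. If $\beta=0$ and $\mathcal E=0$, then also $\|y\|_{j,*}\le C\|g\|_j$. The constants are uniform for $(M,L)$ in compact subsets of $[0,\infty)\times(0,\infty)$.
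\end{lemma}

In this subsection derivatives are taken in $\Om_h$. Let $\cD_u=u\cdot\na+\la^{-1}$ and define
\begin{align*}
E&=\cD_uT-(\na u)T-T(\na u)^t-\la^{-1}I,\\
R&=\dv T+Ge_1+f-u\cdot\na u-\na p,\\
Z&=A:\na^2u-\la^{-1}u\cdot\na u-\na q+(\na u+\na u^t)\na p+(\cD_u-\na u)(Ge_1+f).
\end{align*}
Thus \eqref{ucm} reads $R=0$, $\dv u=0$, $E=0$. The enlarged system for $(u,p,q,T,r)$ is
\begin{equation}\label{enl}
\begin{cases}
Z=0,\qquad \dv u=0,\qquad \Delta p=r-\p_iu_j\p_ju_i+\dv f&\text{in }\Om_h,\\
E=0,\qquad \cD_ur=\p_iT_{jl}\,\p_{jl}u_i&\text{in }\Om_h,\\
u=0,\qquad \la q=p&\text{on }\p\Om_h .
\end{cases}
\end{equation}

\begin{lemma}\label{equiv}
Let $(u,p,T)\in H^s\times H^{s-1}\times H^{s-1}$, with $\|u-\bar u\|_s+\eps$ sufficiently small. If \eqref{ucm}, \eqref{noslip} hold, then \eqref{enl} holds with $q=\cD_up$ and $r=\dv\dv T$. Conversely, if \eqref{enl} holds for some $q\in H^{s-1}$ and $r\in H^1$, then \eqref{ucm}, \eqref{noslip} hold.
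\end{lemma}

\begin{proof}
Let $\dv u=0$. In $\dv E$, the terms $\p_ju_l\,\p_lT_{ij}$ coming from $u\cdot\na T$ and from $T(\na u)^t$ cancel. Hence
\[
(\cD_u-\na u)\dv T=T:\na^2u+\dv E .
\]
The product rule also gives
\begin{align*}
(\cD_u-\na u)(u\cdot\na u)&=(u\otimes u):\na^2u+\la^{-1}u\cdot\na u,\\
(\cD_u-\na u)\na p&=\na\cD_up-(\na u+\na u^t)\na p,
\end{align*}
and $\dv\big((\cD_u-\na u)y\big)=\cD_u\dv y$ for every vector field $y$. It follows that
\begin{align}
\cD_u\dv\dv T&=\p_iT_{jl}\,\p_{jl}u_i+\dv\dv E,\label{i1}\\
\dv R&=\dv\dv T-\p_iu_j\p_ju_i+\dv f-\Delta p,\label{i2}\\
(\cD_u-\na u)R&=Z+\na(q-\cD_up)+\dv E,\label{i3}\\
\cD_u\dv R&=\dv Z+\Delta(q-\cD_up)+\dv\dv E.\label{i4}
\end{align}
The first assertion follows from \eqref{i1}--\eqref{i3}, since $\cD_up=\la^{-1}p$ on the wall.

Conversely, assume \eqref{enl}. After composition with $\Phi$, Lemma \ref{transport} shows that $\cD_u$ and $\cD_u-\na u$ are injective on $H^1$. So \eqref{i1} gives $r=\dv\dv T$, and then \eqref{i2} gives $\dv R=0$. By \eqref{i4} the function $q-\cD_up$ is harmonic. It vanishes on the wall and hence everywhere. Now \eqref{i3} gives $R=0$.
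\end{proof}

\subsection{The linearized operator}

The background values of $p,q,r$ are zero. For a velocity perturbation $v$, the linearized transport equations in \eqref{enl} have the solutions
\begin{align*}
\si_0[v]&=\cT^{-1}\big((\na v)\bar T+\bar T(\na v)^t-v\cdot\na\bar T\big),\\
r_0[v]&=\cD^{-1}\big(\p_i\bar T_{jl}\,\p_{jl}v_i+\p_1\si_0[v]:\na^2U\big).
\end{align*}
Write $w=(v,p,q)$. The linearization of the first line of \eqref{enl} is $\cL w=\cP w+\cK v$, where
\begin{align*}
\cP w&=\Big(\bar A:\na^2v-(\la^{-1}U+G)\p_1v-\na q+(N+N^t)\na p,\ \ \dv v,\ \ \Delta p\Big),\\
\cK v&=\Big(\big(\si_0[v]:\na^2U-\la^{-1}v\cdot\na U\big)e_1,\ \ 0,\ \ 2\na U\cdot\p_1v-r_0[v]\Big).
\end{align*}
For a symmetric matrix function $B$, put
\[
\cL_Bw=\cL w+(B:\na^2v,0,0).
\]
We work in the spaces
\begin{align*}
\cX^m&=\Big\{(v,p,q)\in H^m\times H^{m-1}_*\times H^{m-1}:\ v=0,\ \la q=p\text{ on }\Ga,\ \textstyle\int_\Om p=0\Big\},\\
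\cY^m&=\Big\{(F_1,F_2,F_3)\in H^{m-2}_*\times H^{m-1}_*\times H^{m-3}_*:\ \textstyle\int_\Om F_2=0\Big\},
\end{align*}
and write $|w|_j=\|v\|_j+\|p\|_{j-1}+\|q\|_{j-1}$.

Lemma \ref{transport} gives $\|\si_0[v]\|_{m-2,*}+\|r_0[v]\|_{m-3,*}\le C\|v\|_{m-1}$. So $\cK$ is of lower order even in the starred norms:
\begin{equation}\label{K}
\|\cK v\|_{\cY^m}\le C\|v\|_{m-1}.
\end{equation}

\begin{lemma}\label{kernel}
The map $(V,P,S)\mapsto(V,P,\cD P)$ is a bijection from the solutions in $H^s\times H^{s-1}\times H^{s-1}$ of \eqref{lin} with $h=0$, $f=0$ onto the solutions in the same class of
\[
\cL w=0\ \text{ in }\Om,\qquad v=0,\ \ \la q=p\ \text{ on }\Ga .
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{i1}--\eqref{i4} at $t=0$ along $(u,p,q,T)=(\bar u+tv,tp,tq,\bar T+tS)$, where $\dv v=0$. The quantities $E$, $R$, $Z$, $p$, $q$ and $\dv\dv T$ vanish for the background flow. We therefore obtain the same four identities for the linearized quantities, with $\cD$ and $\cD-N$ in place of $\cD_u$ and $\cD_u-\na u$. The argument of Lemma \ref{equiv} now applies, with $S=\si_0[v]$. The function $q=\cD P$ lies in $H^{s-1}$ because the first component of $\cL w=0$ gives $\na q\in H^{s-2}$.
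\end{proof}

\section{The linear mixed type problem and the proof of Theorem \ref{thm1}}\label{s3}

In \S\ref{s31} and \S\ref{s32} nonresonance is not assumed, and all constants are uniform for $(M,L)$ in compact subsets of $[0,\infty)\times(0,\infty)$.

\subsection{The estimate near the wall}\label{s31}

\begin{lemma}\label{wall}
If $w\in\cX^m$ and $\cP w=(F_1,F_2,F_3)$, then
\[
|\psi w|_m\le C\big(\|F_1\|_{m-2}+\|F_2\|_{m-1}+\|F_3\|_{m-3}+|w|_{m-1}\big).
\]
\end{lemma}

\begin{proof}
We use the local estimates of Agmon, Douglis and Nirenberg \cite[\S10]{ADN}. They apply to a properly elliptic system with smooth coefficients, weights $t_j$ for the unknowns and $s_i\le0$ for the equations, and homogeneous boundary conditions of negative weight which satisfy the complementing condition. For $l\ge0$ they bound the $H^{l+t_j}$ norms of the unknowns by their $L^2$ norms and the $H^{l-s_i}$ norms of the right hand sides.

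Give $v,p,q$ the weights $3,2,2$, the three equations the weights $-1,-2,0$, and the boundary conditions $v=0$, $\la q=p$ the weights $-3,-2$. Take $l=m-3$. The principal symbol of $\cP$ is block triangular, with determinant $\pm(\xi\cdot\bar A\xi)^{d-1}|\xi|^4$. So $\cP$ is properly elliptic of order $2d+2$ on $\operatorname{supp}\psi$, and there are $d+1$ boundary conditions. The function $\psi w$ satisfies these conditions, and the commutator $[\cP,\psi]w$ is bounded in $H^{m-2}\times H^{m-1}\times H^{m-3}$ by $C|w|_{m-1}$. It remains to check the complementing condition.

Fix a point of $\Ga$ and let $y$ be the coordinate in the direction $e_y=-\nu$. At this point $U=0$ and $\na U=\gamma e_y$ for some $\gamma\in\R$. Put $b=\la\gamma$. The frozen principal system in $\{y>0\}$ is
\begin{equation}\label{frozen}
\bar A:\na^2v-\na q+\gamma(e_1\p_yp+e_y\p_1p)=0,\qquad \dv v=0,\qquad \Delta p=0,
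\end{equation}
with $v=0$ and $\la q=p$ at $y=0$. Consider a solution with tangential frequency $\xi\ne0$ which decays as $y\to\infty$, and let $\xi_1$ be the component of $\xi$ along $e_1$. By \eqref{symbol},
\[
\bar A:\na^2=(\p_y+ib\xi_1)^2-\mu^2,\qquad \mu=(|\xi|^2+b^2\xi_1^2)^{1/2}.
\]

We have $p=\la c\,e^{-|\xi|y}$ for some constant $c$. The divergence of the first equation in \eqref{frozen} is $\Delta q=2\gamma\p_1\p_yp$. Hence $q-(\la^{-1}+\gamma y\p_1)p$ is harmonic. It decays and vanishes at $y=0$, so it is zero. The normal component of the first equation becomes
\[
\bar A:\na^2v_y=\p_yq-\gamma\p_1p=-c|\xi|(1+ib\xi_1y)e^{-|\xi|y}.
\]
Thus $\omega=e^{ib\xi_1y}v_y$ satisfies
\[
\omega''-\mu^2\omega=-c|\xi|(1+ib\xi_1y)e^{-(|\xi|-ib\xi_1)y}.
\]
Also $\omega(0)=\omega'(0)=0$, because $v(0)=0$ and $\dv v=0$. Multiply by $e^{-\mu y}$ and integrate over $(0,\infty)$. With $\varrho=\mu+|\xi|-ib\xi_1$ we obtain
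\[
0=-c|\xi|\Big(\frac1\varrho+\frac{ib\xi_1}{\varrho^2}\Big)=-c|\xi|\,\frac{\mu+|\xi|}{\varrho^2}.
\]
So $c=0$, whatever the value of $b$, and $p=q=0$. Then $\bar A:\na^2v=0$ and $v(0)=0$ give $v=0$.
\end{proof}

\subsection{The estimate across the change of type}\label{s32}

Let $\Pi_n$ be the projection onto the Fourier modes $e^{ikx_1}$ with $|k|\le2\pi n/L$, and let $\Pi_\infty$ be the identity. These operators commute with $\cL$, $\chi$ and $\psi$, and have norm at most one on all our spaces.

\begin{lemma}\label{garding}
There are $\delta_*,C>0$ with the following property. Let $\|B\|_{m-1}\le\delta_*$ and $n\le\infty$. Suppose that
\begin{equation}\label{adm}
w=\Pi_nw\in\cX^m,\qquad \p_1v\in H^m,\qquad \Pi_n\cL_Bw\in\cY^m .
\end{equation}
Then
\begin{equation}\label{gard}
\|w\|_{\cX^m}\le C\big(\|\Pi_n\cL_Bw\|_{\cY^m}+|w|_{m-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put
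\[
F=\cP w+\big(\Pi_n(B:\na^2v),0,0\big),\qquad \Lambda=\|F\|_{\cY^m}+|w|_{m-1},\qquad \delta=\|B\|_{m-1}\le1 .
\]
Since $F=\Pi_n\cL_Bw-\cK v$, it suffices by \eqref{K} to prove $\|w\|_{\cX^m}\le C\Lambda$.

\smallskip\noindent
{\bf Step 1.} \emph{The wall region and the pressure.}
As $\|B:\na^2v\|_{m-2}\le C\delta\|v\|_m$, Lemma \ref{wall} gives $|\psi w|_m\le C(\Lambda+\delta\|v\|_m)$. The functions $\chi p$ and $\chi\p_1p$ vanish near $\Ga$, and $\Delta p=F_3$. Hence
\[
\|\chi p\|_{m-1}\le C(\|F_3\|_{m-3}+\|p\|_{m-2}),\qquad
\|\chi\p_1p\|_{m-1}\le C(\|\chi\p_1F_3\|_{m-3}+\|p\|_{m-1}).
\]
Since $p=\chi p+(1-\chi)\psi p$, we conclude that
\begin{equation}\label{st1}
|\psi w|_m+\|p\|_{m-1,*}\le C(\Lambda+\delta\|v\|_m).
\end{equation}

\smallskip\noindent
{\bf Step 2.} \emph{The streamwise derivatives.}
Let $z=\p_1^{m-1}v\in H^2$ and $\kappa=\p_1^{m-1}q\in L^2$. In $H^{-1}(\Om)$ we have
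\[
\bar A:\na^2z-(\la^{-1}U+G)\p_1z-\na\kappa=\p_1^{m-1}\big(F_1-(N+N^t)\na p-\Pi_n(B:\na^2v)\big).
\]
Test this with $-\chi^2\p_1z$, which lies in $H^1_0$ and in the range of $\Pi_n$. For any symmetric $C^1$ matrix function $H$, integration by parts gives
\begin{equation}\label{ibp}
-\int\chi^2(H:\na^2z)\cdot\p_1z=\int\p_j(\chi^2H_{jl})\,\p_lz\cdot\p_1z-\frac12\int\chi^2\,\p_1H_{jl}\,\p_jz\cdot\p_lz .
\end{equation}
For $H=\bar A$ we have $\p_1\bar A=0$ and, by the background momentum equation, $\dv\bar A=-Ge_1$. The terms containing $G$ therefore cancel, and we obtain
\begin{align*}
\frac1\la\int\chi^2U|\p_1z|^2
&=-\int\p_j(\chi^2)\bar A_{jl}\,\p_lz\cdot\p_1z+\int\kappa\,\na(\chi^2)\cdot\p_1z\\
&\quad-\int\chi^2\p_1z\cdot\p_1^{m-1}\big(F_1-(N+N^t)\na p\big)\\
&\quad+\int\chi^2\kappa\,\p_1^mF_2+\int\chi^2\p_1z\cdot\p_1^{m-1}(B:\na^2v).
\end{align*}

The left side is at least $(4\la)^{-1}\|\chi\p_1z\|_0^2$. Since $\psi=1$ near $\operatorname{supp}\na\chi$, the first two terms on the right are bounded by $C\|\chi\p_1z\|_0|\psi w|_m$. The third is bounded by $C\|\chi\p_1z\|_0(\Lambda+\|p\|_{m-1,*})$, and the fourth by $C\Lambda\|q\|_{m-1}$. For the last term, the Moser commutator inequality and $m\ge4$ give
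\[
\|\p_1^{m-1}(B:\na^2v)-B:\na^2z\|_0\le C\big(\|\na B\|_{L^\infty}\|v\|_m+\|B\|_{m-1}\|\na^2v\|_{L^\infty}\big)\le C\delta\|v\|_m .
\]
Together with \eqref{ibp} for $H=B$, this bounds the last term by $C\delta\|v\|_m^2$. Using \eqref{st1}, Young's inequality and $\p_1^mv=\chi\p_1z+(1-\chi)\p_1^m(\psi v)$, we arrive at
\begin{equation}\label{st2}
\|\p_1^mv\|_0^2\le C\big(\Lambda^2+\Lambda\|q\|_{m-1}+\delta\|v\|_m^2\big).
\end{equation}

\smallskip\noindent
{\bf Step 3.} \emph{The remaining derivatives.}
We have $\bar A_{jl}=\delta_{jl}$ for $j,l\geq2$, so every term of $(\bar A-I):\na^2v$ contains a derivative $\p_1$. Regard the first two equations as a Stokes system for $(v,q)$, with $\dv v=F_2$ and $v=0$ on $\Ga$. The Stokes estimate and \eqref{st1} give
\[
\|v\|_m+\|q\|_{m-1}\le C\big(\Lambda+\delta\|v\|_m+\|\p_1v\|_{m-1}\big).
\]
For a Fourier coefficient $v_k$ and $0\le j<m$, interpolation on $\Sigma$ gives
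\[
|k|^{m-j}\|v_k\|_{H^j(\Sigma)}\le C\|v_k\|_{H^m(\Sigma)}^{j/m}\big(|k|^m\|v_k\|_{L^2(\Sigma)}\big)^{1-j/m}.
\]
Hence $\|\p_1v\|_{m-1}\le\eta\|v\|_m+C_\eta\|\p_1^mv\|_0$ for every $\eta>0$. Fix $\eta$ small and insert \eqref{st2}:
\[
\|v\|_m+\|q\|_{m-1}\le C\big(\Lambda+\Lambda^{1/2}\|q\|_{m-1}^{1/2}+\delta^{1/2}\|v\|_m\big).
\]
For small $\delta_*$ this yields $\|v\|_m+\|q\|_{m-1}\le C\Lambda$. The bound for $p$ follows from \eqref{st1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $\cL(k,M)$ be the operator on $\Sigma$ obtained from $\cL$ on replacing $\p_1$ by $ik$. It acts between the complex spaces
\begin{align*}
\hat\cX&=\{(v,p,q)\in(H^m\times H^{m-1}\times H^{m-1})(\Sigma):\ v=0,\ \la q=p\text{ on }\p\Sigma\},\\
\hat\cY&=(H^{m-2}\times H^{m-1}\times H^{m-3})(\Sigma).
\end{align*}
On this mode $\cD$ is multiplication by $\alpha=\la^{-1}+ikU$. Since $N^2=0$, the map $\mathsf N:S\mapsto NS+SN^t$ satisfies $\mathsf N^3=0$, and
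\[
\cT^{-1}=\alpha^{-1}+\alpha^{-2}\mathsf N+\alpha^{-3}\mathsf N^2 .
\]
Both $U$ and $G$ are linear in $M$. So $\cL(k,M)$ is holomorphic in $(k,M)$ on the set $|\operatorname{Im}(kM)|<\la^{-1}$.

\begin{lemma}\label{modes}
\begin{enumerate}
\item[(a)] $\cL(k,M)$ is Fredholm of index zero, and its kernel consists of smooth functions. For $k>0$ and $M\geq0$, the operators $\cL(\pm k,M)$ are invertible if and only if $k\notin K(M)$.
\item[(b)] $\cL(0,M)$ is an isomorphism from $\{\int_\Sigma p=0\}$ onto $\{\int_\Sigma F_2=0\}$.
\item[(c)] $\cL(k,0)$ is invertible for real $k\neq0$.
\item[(d)] For every $M_0$ there is $k_0$ such that $\cL(k,M)$ is invertible for $k\ge k_0$ and $0\le M\le M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $v=(v_1,v')$, and let primes on operators refer to $x'$. On a single mode, $\si_0$ and $r_0$ are differential operators of orders at most one and two. Hence $\cL(k,M)$ differs from
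\[
\cP'w=\big(\Delta'v-\na'q+(\na U\cdot\na'p)e_1,\ \ \dv'v',\ \ \Delta'p\big)
\]
by an operator which maps $\hat\cX$ boundedly into $(H^{m-1}\times H^m\times H^{m-2})(\Sigma)$, and is therefore compact. The equation $\cP'w=F$ is triangular. One first solves a Stokes problem for $(v',q)$, then a Dirichlet problem for $p$, and then a Dirichlet problem for $v_1$. So the kernel of $\cP'$ is spanned by $(0,\la,1)$, and its range is $\{\int_\Sigma F_2=0\}$. This gives the index. Smoothness of the kernel follows by iterating elliptic regularity for the same three problems. The last assertion follows from Lemma \ref{kernel} with $L=2\pi/k$, and from complex conjugation.

(b) Let $\cL(0,M)w=0$. Then $\Delta'v'=\na'q$ and $\dv'v'=0$, so $v'=0$ and $q$ is constant. Since $\p_1\bar T=0$, we get $r_0[v]=0$. Thus $p$ is harmonic and equals $\la q$. The entries $\si_0[v]_{jl}$ with $j,l\ge2$ also vanish when $v'=0$. Hence $\Delta'v_1=0$ and $v_1=0$. The kernel is therefore spanned by $(0,\la,1)$. The range has codimension one by (a), and it is contained in $\{\int_\Sigma F_2=0\}$.

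(c) For $M=0$ we have $\cL w=(\Delta v-\na q,\dv v,\Delta p)$. On a nonzero mode in the kernel, the energy identity gives $v=0$. Then $q=0$, and then $p=0$.

(d) Every $k\ge2\pi$ equals $2\pi n/L$ for some integer $n$ and some $L\in[1,2]$. Let $\hat w\in\ker\cL(k,M)$ and $w=\operatorname{Re}(\hat we^{ikx_1})$. Lemma \ref{garding} with $B=0$ gives
\[
\|w\|_{\cX^m}\le C|w|_{m-1}\le Ck^{-1}\|w\|_{\cX^m},
\]
with $C$ independent of $L\in[1,2]$ and $M\in[0,M_0]$. So $w=0$ for large $k$.
\end{proof}

We now use the analytic Fredholm theorem: a holomorphic family of Fredholm operators on a connected open subset of $\mathbb C$, which is invertible at one point, is invertible outside a closed discrete subset.

Fix $M$. The family $k\mapsto\cL(k,M)$ is holomorphic in a strip around $\R$ and is invertible for $k\geq k_0$. Hence $K(M)$ is a finite subset of $(0,k_0)$.

Next fix $L$ and $M_0$. By (d), only the finitely many wave numbers $k=2\pi n/L<k_0$ can produce a resonance with $M\le M_0$. For each of them, $M\mapsto\cL(k,M)$ is holomorphic in a strip around $\R$ and is invertible at $M=0$ by (c). It therefore fails to be invertible for only finitely many $M\in[0,M_0]$. This proves Theorem \ref{thm1}. \qed

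\subsection{The solvability of the linear problem}

\begin{proposition}\label{linear}
Let $(M,L)$ be nonresonant. There are $\delta_*,C>0$ such that the following holds if $\|B\|_{s-1}\le\delta_*$. For every $F\in\cY^s$, the equation $\cL_Bw=F$ has a unique solution $w\in\cX^s$, and
\begin{equation}\label{high}
\|w\|_{\cX^s}\le C\|F\|_{\cY^s}.
\end{equation}
Moreover, every $w\in\cX^s$ satisfies
\begin{equation}\label{low}
\|w\|_{\cX^{s-1}}\le C\|\cL_Bw\|_{\cY^{s-1}}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for small $\|B\|_{m-1}$, all $n\le\infty$ and all $w$ satisfying \eqref{adm},
\begin{equation}\label{apriori}
\|w\|_{\cX^m}\le C\|\Pi_n\cL_Bw\|_{\cY^m}.
\end{equation}
If not, there are $B_j\to0$ in $H^{m-1}$, indices $n_j$, and $w_j$ satisfying \eqref{adm}, with $\|w_j\|_{\cX^m}=1$ and $\Pi_{n_j}\cL_{B_j}w_j\to0$ in $\cY^m$. By \eqref{gard}, $|w_j|_{m-1}$ stays away from zero. A subsequence converges weakly in $\cX^m$ and strongly in $|\cdot|_{m-1}$ to some $w\ne0$. Also
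\[
\cL w_j=\Pi_{n_j}\cL_{B_j}w_j-\big(\Pi_{n_j}(B_j:\na^2v_j),0,0\big)\to0\quad\text{in }L^2,
\]
so $\cL w=0$. By Lemma \ref{modes}(a),(b), all Fourier coefficients of $w$ vanish. This contradiction proves \eqref{apriori}.

Every $w\in\cX^s$ satisfies \eqref{adm} with $m=s-1$ and $n=\infty$. This gives \eqref{low} and uniqueness.

For existence let $n<\infty$. On the range of $\Pi_n$ the starred and unstarred norms are equivalent, and \eqref{adm} holds automatically. So
\[
\Pi_n\cL_{tB}:\Pi_n\cX^s\to\Pi_n\cY^s,\qquad 0\le t\le1,
\]
is an affine family of bounded operators, uniformly bounded below by \eqref{apriori}. It is onto at $t=0$ by Lemma \ref{modes}(a),(b), and hence at $t=1$ by the method of continuity. We obtain $w_n=\Pi_nw_n$ with $\Pi_n\cL_Bw_n=\Pi_nF$ and $\|w_n\|_{\cX^s}\le C\|F\|_{\cY^s}$, where $C$ is independent of $n$. A weak limit of $w_n$ solves $\cL_Bw=F$ and satisfies \eqref{high}.
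\end{proof}

\section{The nonlinear problem and the proof of Theorem \ref{thm2}}\label{s4}

\subsection{The nonlinear terms}

Let $a=(\na\Phi)^{-1}$ and $J=\det\na\Phi$. The Cartesian derivatives in $\Om_h$ become $\tilde\p_i=a_{ji}\p_j$ in $\Om$. We have
\begin{equation}\label{a}
a=I-\na\phi+O(\eps^2),\qquad J=1+\dv\phi+O(\eps^2)\qquad\text{in }C^s,
\end{equation}
and $a=I$ where $U\geq1/8$.

Let $w=(v,p,q)\in\cX^s$ with $\|w\|_{\cX^s}\le\delta$, where $\eps+\delta$ is small. Put
\[
u=\bar u+v,\qquad \beta=au-\bar u,\qquad \Theta=(\na u)a-N .
\]
Then $\beta=0$ on $\Ga$ and $\|\beta\|_s+\|\Theta\|_{s-1}\le C(\eps+\delta)$. With $T=\bar T+\si$, the second line of \eqref{enl} becomes
\begin{align}
\cT\si+\beta\cdot\na\si-\Theta\si-\si\Theta^t&=\Theta\bar T+\bar T\Theta^t-\beta\cdot\na\bar T,\label{sig}\\
\cD r+\beta\cdot\na r&=\tilde\p_iT_{jl}\,\tilde\p_j\tilde\p_lu_i .\label{r}
\end{align}
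By Lemma \ref{transport} these equations determine $\si=\si(w)$, which is symmetric by uniqueness, and then $r=r(w)$. Since $\p_i\bar T_{jl}\p_{jl}\bar u_i=0$,
\begin{equation}\label{sr}
\|\si\|_{s-1}+\|r\|_{s-2}\le C(\eps+\delta).
\end{equation}

Now take two such elements $w^1,w^2$ and subtract the corresponding equations, keeping the coefficients of $w^1$ on the left. The least regular terms on the right are $(\beta^1-\beta^2)\cdot\na\si^2\in H^{s-2}$ in \eqref{sig}, and $(\beta^1-\beta^2)\cdot\na r^2\in H^{s-3}$ in \eqref{r}. Lemma \ref{transport} with $j=s-2$ and $j=s-3$ gives
\begin{equation}\label{srd}
\|\si^1-\si^2\|_{s-2}+\|r^1-r^2\|_{s-3}\le C\|v^1-v^2\|_{s-1}.
\end{equation}

Subtracting the linearized transport equations from \eqref{sig} and \eqref{r}, we find
\begin{equation}\label{rem}
\si-\si_0[v]=\cT^{-1}Q_1,\qquad r-r_0[v]=\cD^{-1}Q_2,
\end{equation}
where
\begin{align*}
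Q_1&=-\beta\cdot\na\si+\Theta\si+\si\Theta^t+(\Theta-\na v)\bar T+\bar T(\Theta-\na v)^t-(\beta-v)\cdot\na\bar T,\\
Q_2&=-\beta\cdot\na r+\p_i\si_{jl}\,\p_{jl}v_i+\p_1(\cT^{-1}Q_1):\na^2U+W_0,\\
W_0&=\tilde\p_iT_{jl}\,\tilde\p_j\tilde\p_lu_i-\p_iT_{jl}\,\p_{jl}u_i .
\end{align*}
By the Piola identity, $J\tilde\p_iu_i=\dv(Jau)$. The first line of \eqref{enl} is therefore equivalent to
\begin{equation}\label{fixed}
\cL_{B(w)}w=\cN(w),\qquad B(w)=\si-\bar u\otimes v-v\otimes\bar u-v\otimes v,
\end{equation}
where
\begin{align*}
\cN_1&=\big((v\otimes v-\cT^{-1}Q_1):\na^2U\big)e_1+\la^{-1}v\cdot\na v-(\na v+\na v^t)\na p-(\cD_u-\na u)f+W_1,\\
\cN_2&=\dv\big((I-Ja)u\big),\\
\cN_3&=\cD^{-1}Q_2-\p_iv_j\p_jv_i+\dv f+W_3 .
\end{align*}
All derivatives displayed here are those of $\Om$. The terms $W_1$ and $W_3$ are the changes in $-Z$ and in $\dv f-\p_iu_j\p_ju_i-\Delta p$, respectively, when $\p_i$ is replaced by $\tilde\p_i$. They are sums of products, each containing a factor $a-I$ or $\na a$, so they vanish near $\operatorname{supp}\chi$. The term $W_1$ involves $\si$, at most two derivatives of $u$, and at most one derivative of $p,q,f$. The term $W_3$ involves at most two derivatives of $p$ and one derivative of $u,f$.

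\begin{lemma}\label{nonlin}
Let $\eps+\delta$ be small, and let $w,w^1,w^2$ have norm at most $\delta$ in $\cX^s$. Then
\begin{gather}
\|B(w)\|_{s-1}\le C(\eps+\delta),\qquad \|\cN(w)\|_{\cY^s}\le C(\eps+\delta^2),\label{n1}\\
\|B(w^1)-B(w^2)\|_{s-2}\le C\|w^1-w^2\|_{\cX^{s-1}},\label{n2}\\
\|\cN(w^1)-\cN(w^2)\|_{\cY^{s-1}}\le C(\eps+\delta)\|w^1-w^2\|_{\cX^{s-1}} .\label{n3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds for $B$ follow from \eqref{sr} and \eqref{srd}. Note that $\Theta-\na v=(\na u)(a-I)$ and $\beta-v=(a-I)u$. Hence \eqref{prod}, \eqref{sr} and \eqref{srd} give, first for $Q_1$ and then for $Q_2$,
\begin{align*}
\|Q_1\|_{s-2}+\|Q_2\|_{s-3}&\le C(\eps+\delta^2),\\
\|Q_1^1-Q_1^2\|_{s-3}+\|Q_2^1-Q_2^2\|_{s-4}&\le C(\eps+\delta)\|v^1-v^2\|_{s-1}.
\end{align*}
By Lemma \ref{transport}, $\cT^{-1}$ and $\cD^{-1}$ map $H^j$ to $H^j_*$ for $1\le j\le s-1$. So the terms $\cT^{-1}Q_1$ and $\cD^{-1}Q_2$ of $\cN$ obey \eqref{n1} and \eqref{n3}.

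Next,
\[
\|W_1\|_{s-2}+\|\cN_2\|_{s-1}+\|W_3\|_{s-3}\le C\eps,
\]
and the differences of these terms are bounded by $C\eps\|w^1-w^2\|_{\cX^{s-1}}$ in the norms of one order less. They vanish near $\operatorname{supp}\chi$, so their starred and unstarred norms coincide. Also $\int_\Om\cN_2=0$, since $u=0$ on $\Ga$.

By \eqref{prod}, for $m=s-1$ and $m=s$ we have the bilinear bound
\[
\|(\na v+\na v^t)\na p\|_{m-2,*}\le C\|v\|_m\|p\|_{m-1,*}.
\]
The remaining terms are quadratic in $v$ or contain $f$, and involve at most first derivatives. They are estimated in the algebra $H^{m-1}$, which embeds in $H^{m-2}_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

{\bf Step 1.} \emph{Existence.}
Let $\mathcal B$ be the closed ball of radius $\delta_1$ in $\cX^s$, where $\delta_1$ is small and $\eps_0\le\delta_1^2$. By weak compactness, $\mathcal B$ is complete in the metric of $\cX^{s-1}$. For $\hat w\in\mathcal B$, let $\mathcal S\hat w\in\cX^s$ be the solution of
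\[
\cL_{B(\hat w)}w=\cN(\hat w)
\]
given by Proposition \ref{linear}. By \eqref{high} and \eqref{n1},
\begin{equation}\label{self}
\|\mathcal S\hat w\|_{\cX^s}\le C\big(\eps+\|\hat w\|_{\cX^s}^2\big)\le\delta_1 .
\end{equation}
If $w^j=\mathcal S\hat w^j$ for $j=1,2$, then
\[
\cL_{B(\hat w^1)}(w^1-w^2)=\cN(\hat w^1)-\cN(\hat w^2)-\big((B(\hat w^1)-B(\hat w^2)):\na^2v^2,0,0\big).
\]
We estimate the last term in $H^{s-2}\subset H^{s-3}_*$ by \eqref{n2}. Then \eqref{low} and \eqref{n3} give
\[
\|w^1-w^2\|_{\cX^{s-1}}\le C\delta_1\|\hat w^1-\hat w^2\|_{\cX^{s-1}}.
\]
Fix $\delta_1$ so small that $\mathcal S$ is a contraction. It has a unique fixed point $w\in\mathcal B$, and \eqref{self} gives $\|w\|_{\cX^s}\le C\eps$. Together with $\si(w)$ and $r(w)$, this solves \eqref{enl}. By Lemma \ref{equiv} it solves \eqref{ucm}, \eqref{noslip}. The bound \eqref{main} follows from \eqref{sr}. Assertion (ii) follows from \eqref{main}, \eqref{symbol}, the positivity of $\bar T$, and the embedding $H^{s-1}\subset C^2(\overline\Om)$.

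\smallskip\noindent
{\bf Step 2.} \emph{Uniqueness.}
Let $(u,p,T)$ be any solution in the stated class with $\|u-\bar u\|_s\le\delta_0$ and $\int_\Om p=0$. Put $v=u-\bar u$, and define $q$ and $r$ as in Lemma \ref{equiv}. Then $T-\bar T$ and $r$ are $H^1$ solutions of \eqref{sig} and \eqref{r}. By Lemma \ref{transport} they satisfy \eqref{sr} with $\delta=\delta_0$.

The momentum equation bounds $\|p\|_{s-1}$, and hence $\|q\|_{s-2}$, by $C(\eps+\delta_0)$. The equation $Z=0$ then gives the same bound for $\|\na q\|_{s-2}$. Interior regularity for the Poisson equation in \eqref{enl} gives it for $\|\chi p\|_s$. So $(v,p,q)\in\mathcal B$ if $\delta_0$ and $\eps_0$ are small. It solves \eqref{fixed} and is therefore the fixed point of $\mathcal S$. We finally decrease $\eps_0$ so that $C\eps_0\le\delta_0$ in \eqref{main}.

\smallskip\noindent
{\bf Step 3.} \emph{The expansion.}
At the fixed point, $w$, $\si$ and $r$ are $O(\eps)$. Insert \eqref{a} into the formulas for $Q_1$, $Q_2$ and $\cN$. In these formulas each of $v,p,q,\si,r$ occurs only multiplied by another factor of size $O(\eps)$. Thus
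\[
Q_1=\dot Q_1+O(\eps^2)\ \text{ in }H^{s-2},\qquad \cN(w)=\dot\cN+O(\eps^2)\ \text{ in }\cY^s,
\]
where $\dot Q_1\in H^{s-1}$ and $\dot\cN\in\cY^s$ are bounded linear functions of $(h,f)$.

Let $\dot w=(\dot v,\dot p,\dot q)\in\cX^s$ solve $\cL\dot w=\dot\cN$, and put $\dot\si=\si_0[\dot v]+\cT^{-1}\dot Q_1$. Since $\|B(w):\na^2v\|_{s-2}\le C\eps^2$, the estimate \eqref{low} with $B=0$ and \eqref{rem} give
\begin{equation}\label{dot}
\|w-\dot w\|_{\cX^{s-1}}+\|\si-\dot\si\|_{s-2}\le C\eps^2 .
\end{equation}
Replace $(h,f)$ by $(th,tf)$. By \eqref{dot} we may differentiate \eqref{ucm} at $t=0$. For any unknown $y$ with background value $\bar y$,
\[
\frac{d}{dt}\Big|_{t=0}\tilde\p_iy=\p_i(\dot y-\phi\cdot\na\bar y)+\phi\cdot\na\p_i\bar y .
\]
Subtracting $\phi\cdot\na$ of the background equations, we see that
\[
V=\dot v-\phi\cdot\na\bar u,\qquad P=\dot p,\qquad S=\dot\si-\phi\cdot\na\bar T
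\]
solve \eqref{lin}. This solution is unique up to a constant in $P$, by Lemmas \ref{kernel} and \ref{modes}. Now \eqref{expansion} follows from \eqref{dot}, and Theorem \ref{thm2} is proved. \qed

\section{Supercritical pockets and the proof of Theorem \ref{thm3}}\label{s5}

Write $y=x_2$, so that $U=1-y^2$, and let $k=2\pi/L$. Let $(V,P,S)$ solve \eqref{lin} with $h=e^{ikx_1}$ on both walls and $f=0$. By uniqueness it is a multiple of $e^{ikx_1}$, up to a constant in $P$. We omit this factor. Then $V=(\Psi',-ik\Psi)$ for a function $\Psi(y)$, and the boundary condition reads
\begin{equation}\label{Psibc}
\Psi(\pm1)=0,\qquad \Psi'(\pm1)=2 .
\end{equation}
With $\alpha=\la^{-1}+ikU$, the stress equations are
\begin{align}
\alpha S_{22}&=2k^2\bar T_{12}\Psi-2ik\Psi',\notag\\
\alpha S_{12}&=U'S_{22}+\Psi''+k^2\bar T_{11}\Psi+ik\bar T_{12}'\Psi,\label{S}\\
\alpha S_{11}&=2U'S_{12}+2ik\bar T_{11}\Psi'+2\bar T_{12}\Psi''+ik\bar T_{11}'\Psi .\notag
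\end{align}
Eliminating $P$ from the momentum equation gives
\[
S_{12}''+ik(S_{11}-S_{22})'+k^2S_{12}=ik\big(U\Psi''-k^2U\Psi-U''\Psi\big).
\]
Insert \eqref{S}, and note that the $y$-derivatives of $\alpha$ are $O(k)$. We obtain $\Psi''''=k\mathcal R_k\Psi$, where $\mathcal R_k$ is a differential operator of order at most three whose coefficients are bounded uniformly for $0<k\le1$. The cubic polynomial satisfying \eqref{Psibc} is $y^3-y$. Hence
\[
\|\Psi-(y^3-y)\|_{H^4(-1,1)}\le Ck\|\Psi\|_{H^3(-1,1)},
\]
and $\Psi'(0)=-1+O(k)$. Fix a nonresonant $L$ so large that $\Psi'(0)\neq0$.

For data as in Theorem \ref{thm3}, part (iii) of Theorem \ref{thm2} gives
\[
\cM^2=\bar\cM^2+t\,\Xi+O(t^2)\quad\text{uniformly in }\Om,
\]
where $\Xi\in C^1(\overline\Om)$ is the first order term produced by $h=\cos kx_1$, $f=0$. On the center line $y=0$ we have $\phi=0$, $\bar u=e_1$, $\bar T=I$, $U'=0$ and $\bar T_{11}'=0$. So the last equation of \eqref{S} gives
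\[
\Xi(x_1,0)=\operatorname{Re}\Big(\big(2\Psi'(0)-S_{11}(0)\big)e^{ikx_1}\Big)=\operatorname{Re}\Big(\frac{2\Psi'(0)}{1+ik\la}\,e^{ikx_1}\Big).
\]
Thus there are $c>0$ and points $x_1^\pm$ with $\Xi(x_1^\pm,0)=\pm c$. For small $t>0$,
\[
\cM^2(x_1^+,0)=1+ct+O(t^2)>1 .
\]
On the other hand $\bar\cM^2\le U^2\le1-y^2$. So for all $|y|\le1$ and small $t>0$,
\[
\cM^2(x_1^-,y)\le1-y^2-ct+Ct|y|+Ct^2\le1-ct+C't^2<1 .
\]
The map $\Phi$ preserves $x_1$, and $\cM=0$ on the walls. This proves Theorem \ref{thm3}. \qed

\section{Appendix: the transport equations}

We prove Lemma \ref{transport}. No smallness of $\la\na U$ is needed, because shear acts nilpotently on both derivatives and tensor components.

Denote the components of $y$ by $y_I$, where $I$ is a list of zero, one or two indices. For a multi-index $\alpha$, give $\p^\alpha y_I$ the weight
\[
\ell(\alpha,I)=\alpha_2+\dots+\alpha_d+\#\{\text{entries of $I$ equal to }1\}.
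\]
For $0<\theta<1$ and $0\le j\le s-1$, use on $H^j$ the equivalent inner product
\[
\langle y,\tilde y\rangle=\sum_{|\alpha|\le j}\sum_I\theta^{2\ell(\alpha,I)}\int_\Om\p^\alpha y_I\,\p^\alpha\tilde y_I .
\]
The commutator $[\p^\alpha,U\p_1]$ trades at least one $x'$-derivative for $\p_1$. Multiplication by $N=e_1\otimes\na U$ contributes to a component with an index $1$ only from components in which that index differs from $1$. So $\p^\alpha(\mathcal Ay)_I-\cD\p^\alpha y_I$ is a combination, with bounded coefficients, of derivatives of order at most $j$ and of weight at most $\ell(\alpha,I)-1$. Since $U\p_1$ is skew-symmetric in $L^2$,
\[
\langle\mathcal Ay,y\rangle\ge(\la^{-1}-C\theta)\langle y,y\rangle\qquad\text{for }y\in H^{j+1},
\]
with $C$ independent of $\theta$. Fix $\theta$ with $C\theta\le1/(4\la)$.

Integrating by parts in the top order term, and using $\beta|_\Ga=0$ and the Sobolev product inequalities, we get
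\[
|\langle\beta\cdot\na y+\mathcal Ey,y\rangle|\le C_\theta\big(\|\beta\|_s+\|\mathcal E\|_{s-1}\big)\langle y,y\rangle .
\]
Thus, for small $\beta$ and $\mathcal E$, the operator $\mathcal A'=\mathcal A+\beta\cdot\na+\mathcal E$ satisfies
\begin{equation}\label{accr}
\langle\mathcal A'y,y\rangle\ge\frac1{2\la}\langle y,y\rangle .
\end{equation}
The case $j=0$ gives uniqueness in $H^1$.

For existence, suppose first that $\beta$, $\mathcal E$ and $g$ are smooth. The flow of $\bar u+\beta$ preserves $\overline\Om$. So the problem $\p_tY+\mathcal A'Y=0$, $Y(0)=g$ has a smooth global solution, obtained by characteristics. By \eqref{accr}, $\|Y(t)\|_j\le Ce^{-t/(2\la)}\|g\|_j$. Hence $y=\int_0^\infty Y(t)\,dt$ solves $\mathcal A'y=g$, with $\|y\|_j\le C\|g\|_j$. In general, approximate $\beta$, $\mathcal E$ and $g$ by smooth data with $\beta|_\Ga=0$, and pass to a weak limit.

Finally, if $\beta=0$ and $\mathcal E=0$, the equation gives $\|U\p_1y\|_j\le C\|g\|_j$. As $\chi/U$ is smooth, this bounds $\|\chi\p_1y\|_j$. The constants depend only on $\la$, on finitely many derivatives of $U$, and on the Sobolev constants of $\Om$, which gives the stated uniformity. \qed

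\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{AYJ} M. Ahrens, J. Y. Yoo and D. D. Joseph, Hyperbolicity and change of type in the flow of viscoelastic fluids through pipes, \emph{J. Non-Newtonian Fluid Mech.} 24 (1987), 67--83.

\bibitem{DVDC} V. Delvaux, V. Van Kemenade, F. Dupret and M. Crochet, Finite elements for viscoelastic flows with change of type, \emph{Theoret. Comput. Fluid Dynamics} 4 (1993), 289--308.

\bibitem{FF} M. A. Fontelos and A. Friedman, Stationary non-Newtonian fluid flows in channel-like and pipe-like domains, \emph{Arch. Ration. Mech. Anal.} 151 (2000), 1--43.

\bibitem{Fr} K. O. Friedrichs, Symmetric positive linear differential equations, \emph{Comm. Pure Appl. Math.} 11 (1958), 333--418.

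\bibitem{GL} V. A. Gorodtsov and A. I. Leonov, On a linear instability of a plane parallel Couette flow of viscoelastic fluid, \emph{J. Appl. Math. Mech.} 31 (1967), 310--319.

\bibitem{GS} C. Guillop\'e and J.-C. Saut, Existence and stability of steady flows of weakly viscoelastic fluids, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 137--158.

\bibitem{J} D. D. Joseph, \emph{Fluid Dynamics of Viscoelastic Liquids}, Springer, New York, 1990.

\bibitem{JRS} D. D. Joseph, M. Renardy and J.-C. Saut, Hyperbolicity and change of type in the flow of viscoelastic fluids, \emph{Arch. Rational Mech. Anal.} 87 (1985), 213--251.

\bibitem{Ku} A. G. Kuz'min, \emph{Boundary Value Problems for Transonic Flow}, Wiley, Chichester, 2002.

\bibitem{Mo} C. S. Morawetz, On the non-existence of continuous transonic flows past profiles I, \emph{Comm. Pure Appl. Math.} 9 (1956), 45--68.

\bibitem{PZ} J. Page and T. A. Zaki, Viscoelastic shear flow over a wavy surface, \emph{J. Fluid Mech.} 801 (2016), 392--429.

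\bibitem{PSV} K. Pileckas, A. Sequeira and J. H. Videman, Steady flows of viscoelastic fluids in domains with outlets to infinity, \emph{J. Math. Fluid Mech.} 2 (2000), 185--218.

\bibitem{R85} M. Renardy, Existence of slow steady flows of viscoelastic fluids with differential constitutive equations, \emph{Z. Angew. Math. Mech.} 65 (1985), 449--451.

\bibitem{R88} M. Renardy, Inflow boundary conditions for steady flows of viscoelastic fluids with differential constitutive laws, \emph{Rocky Mountain J. Math.} 18 (1988), 445--453.

\bibitem{R90} M. Renardy, A well-posed boundary value problem for supercritical flow of viscoelastic fluids of Maxwell type, in \emph{Nonlinear Evolution Equations That Change Type}, IMA Vol. Math. Appl. 27, Springer, New York, 1990, 181--191.

\bibitem{UD} J. S. Ultman and M. M. Denn, Anomalous heat transfer and a wave phenomenon in dilute polymer solutions, \emph{Trans. Soc. Rheol.} 14 (1970), 307--317.

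\bibitem{WX} S. Weng and Z. Xin, Some three dimensional smooth transonic flows for the steady Euler equations with an external force, arXiv preprint, April 2024.

\bibitem{YJ} J. Y. Yoo and D. D. Joseph, Hyperbolicity and change of type in the flow of viscoelastic fluids through channels, \emph{J. Non-Newtonian Fluid Mech.} 19 (1985), 15--41.

\end{thebibliography}
\end{document}
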